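# Liouville theorems for periodic elliptic systems on coverings of polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchment and Pinchover described the polynomially growing solutions of periodic elliptic equations on abelian coverings of compact manifolds. We extend their theorem to all virtually nilpotent deck groups, and we remove the genericity assumptions from its dimension formula and its homogenization statement. As an application, the holomorphic functions of polynomial growth on a virtually nilpotent covering of any compact complex manifold form a polynomial ring in finitely many variables.

## 1. Introduction

### Setting

Let $X\to M$ be a connected normal covering of a closed Riemannian manifold, with infinite deck group $G$. Let $P:C^\infty(X,E)\to C^\infty(X,E')$ be the lift of a differential operator $P_M$ of order $m\ge1$ between Hermitian bundles. We assume that $P_M$ has smooth coefficients and injective principal symbol. This includes elliptic equations, elliptic systems, and overdetermined systems such as $\bar\partial$. We say that $P$ has *index zero* if $E$ and $E'$ have equal rank and $\operatorname{ind}P_M=0$.

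Give $S=\ker P$ the topology of locally uniform convergence. The group $G$ acts on $S$ by $(gu)(x)=g\cdot u(g^{-1}x)$. For real $s\ge0$ put
$$V_s=\{u\in S:\ |u(x)|\le C_u(1+d(x,x_0))^s\}.$$

The *Fermi set* of $P$ is the set of classes of irreducible unitary representations $(\pi,\mathcal H)$ of $G$ that admit a nonzero continuous intertwiner $\mathcal H\to S$. For abelian $G$ these are the unitary characters of Bloch solutions, so the Fermi set is the real Fermi surface.

### Previously known results

**Abelian coverings.** Extending Avellaneda–Lin [AL] and Moser–Struwe [MS], Kuchment and Pinchover [KP] proved that one space $V_N$ is finite-dimensional if and only if all are, and that this happens exactly when the Fermi set is finite. The solutions are then sums of Floquet solutions.

They also computed $\dim V_N$ and found a homogenized operator, under two further assumptions: the fibre operators have discrete spectrum, and the leading Taylor term of the dispersion matrix has nonzero determinant. The degenerate case is left open in their concluding remarks. The Liouville–Riemann–Roch theorems of Kha and Kuchment [KK] also concern abelian coverings.

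**Nilpotent coverings.** Here the known results concern harmonic functions; see Colding–Minicozzi [CM] and Alexopoulos [A]. Exact dimensions were found by Meyerovitch, Perl, Tointon and Yadin [MPTY] for symmetric random walks, and by Ballmann and Polymerakis [BP] for symmetric diffusion operators.

Lin [L] proved that bounded holomorphic functions on nilpotent coverings of compact complex manifolds are constant. For holomorphic functions of polynomial growth, finite-dimensionality was known when $M$ is Kähler [B, CM] or $G$ is abelian [KP]. Kha and Lin [KL] state the expectation that it holds on all nilpotent coverings. They prove finite-dimensionality for the solutions annihilated by iterated differences of a fixed order.

### New results

**Theorem 1.** *Let $G$ be virtually nilpotent. The following are equivalent.*

- *(a) $\dim V_s<\infty$ for some $s\ge0$.*
- *(b) $\dim V_s<\infty$ for all $s\ge0$.*
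- *(c) The Fermi set is finite and consists of finite-dimensional representations.*

*If they hold, there are a torsion-free nilpotent normal subgroup $\Gamma$ of finite index and a finite set $F$ of unitary characters of $\Gamma$ such that*
$$V_s=\bigoplus_{\chi\in F}V^\chi_{\lfloor s\rfloor}\qquad(s\ge0).$$
*Here $V_N^\chi$ is the space of Floquet solutions*
$$V_N^\chi=\{u\in S:\ (g_0-\chi(g_0))\cdots(g_N-\chi(g_N))u=0\ \text{ for all }g_i\in\Gamma\}.$$
*If $G=\mathbb Z^n$, one can take $\Gamma=G$.*

Let $\mathbf G$ be the simply connected nilpotent Lie group containing $\Gamma$ as a lattice, and let $\mathbf G_\infty$ be the associated graded group. Let $d_j$ be the rank of the $j$-th lower central quotient of $\Gamma$, and put $h=\sum d_j$. Define $p_N$, with $p_N=0$ for $N<0$, by
$$\sum_{N\geq 0} p_Nt^N=\frac1{(1-t)\prod_j(1-t^j)^{d_j}}.$$

Let $R$ be the completed complex enveloping algebra of the Lie algebra of $\mathbf G$. Write $\nu$ for the order of vanishing in $R$, and $R_j=\{\nu\ge j\}$. For $\Gamma=\mathbb Z^n$, the ring $R$ consists of the formal power series in the quasimomentum.

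For $\chi\in F$ put $r=r_\chi=\dim V_0^\chi$. Formula (4) below defines an explicit *dispersion matrix* $\lambda_\chi$ whose rows lie in $R^r$. Let $J_\chi\subset R^r$ be the left module generated by these rows.

**Theorem 2.** *Assume the equivalent conditions of Theorem 1.*

*(i) For all $\chi\in F$ and all integers $N\ge 0$,*
$$\dim V_N^\chi=\dim_{\mathbb C}R^r/(J_\chi+R_{N+1}^r).$$
*There is a finite system $\Lambda_\chi$ of homogeneous left-invariant differential equations on $\mathbf G_\infty$ with the following property. Taking leading terms identifies $V^\chi_N/V^\chi_{N-1}$ with the homogeneous $\mathbb C^r$-valued polynomial solutions of $\Lambda_\chi v=0$ of degree $N$. In particular, $\dim V_N\le p_N\dim V_0$. Moreover,*
$$\sum_N(\dim V_N)\,t^N=\frac{A(t)}{(1-t)\prod_j(1-t^j)^{d_j}},\qquad A\in\mathbb Z[t].$$

*(ii) $\dim V_N=O(N^{h-1})$.*

*(iii) If $P$ has index zero, then $\lambda_\chi$ is a square matrix, invertible over the skew field of fractions of $R$, and*
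$$\dim V_N=\frac{e\,N^{h-1}}{(h-1)!\,\prod_j j^{d_j}}+O(N^{h-2}),\qquad e=\sum_{\chi\in F}\nu(\operatorname{Det}\lambda_\chi)\ge\dim V_0.$$
*Here $\operatorname{Det}$ is the Dieudonné determinant.*

*(iv) Suppose, in addition, that the rows of $\lambda_\chi$ have orders $l_1,\dots,l_r$ and left linearly independent initial forms. This is automatic when $r=1$. Then*
$$\dim V_N^\chi=\sum_{i=1}^r(p_N-p_{N-l_i}).$$

For $G=\mathbb Z^n$ and equal $l_i$, part (iv) is the formula of [KP]. Parts (i) and (iii) go beyond [KP] already for $\mathbb Z^n$, since they need neither nondegeneracy nor discreteness of the spectrum. In that case $\operatorname{Det}$ is the usual determinant, and $e$ is the total multiplicity of the complex Fermi divisor at its real points.

**Theorem 3.** *Let $X$ be a virtually nilpotent covering of an arbitrary compact complex manifold. There are algebraically independent holomorphic functions $f_1,\dots,f_q$ on $X$, with $0\le q\le h-1$, and positive integers $a_1,\dots,a_q$ with the following property. For each $s\geq 0$, the monomials $f_1^{n_1}\cdots f_q^{n_q}$ with $\sum a_in_i\le s$ form a basis of the holomorphic functions of growth order at most $s$.*

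This confirms the expectation in [KL]. Section 6 shows that virtual nilpotence is necessary in Theorem 1 among virtually solvable or linear deck groups.

## 2. Proof of Theorem 1

The proof is an induction along a central series, a strategy used for bounded functions in [L]. Two compactness lemmas take the place of the maximum principle.

Since $P^*P$ is elliptic, for compact sets $L\subset\operatorname{int}L'$ we have
$$\|u\|_{C^1(L)}\le C\|u\|_{L^2(L')}\qquad(u\in S).\tag{1}$$
Thus every locally bounded sequence in $S$ has a subsequence converging in $S$.

In the next two lemmas, $\Gamma$ is any subgroup of finite index in $G$. Fix a word length $|\cdot|$ on $\Gamma$ and a relatively compact measurable fundamental domain $D$ for $\Gamma$. Write $\|u\|_D=\sup_D|u|$. By the Švarc–Milnor lemma, a solution $u$ lies in $V_s$ if and only if $\|gu\|_D=O((1+|g|)^s)$.

**Lemma 4.** *Let $S'\subset S$ be a closed $\Gamma$-invariant subspace containing a bounded $u\ne0$. Then some irreducible unitary representation of $\Gamma$ has a nonzero continuous intertwiner into $S'$.*

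*Proof.* We use an extreme point argument of Gelfand–Raikov type. Consider continuous positive semidefinite kernels $B(x,y):E_y\to E_x$ whose columns $B(\cdot,y)\xi$ lie in $S'$. The reproducing kernel Hilbert space $\mathcal H_B$ embeds continuously in $S'$, and $B=\sum u_j\otimes\bar u_j$ for an orthonormal basis $(u_j)$ of $\mathcal H_B$. By (1),
$$\sum_j\|u_j\|^2_{C^1(L)}\le C^2\int_{L'}\operatorname{tr}B(x,x)\,dx.$$
Hence a family of such kernels with uniformly bounded trace integrals on each compact set is relatively compact for locally uniform convergence. In particular, the convex set $\mathcal B$ of $\Gamma$-invariant such kernels with $\int_D\operatorname{tr}B(x,x)\,dx=1$ is compact.

To see that $\mathcal B$ is nonempty, put
$$B_\varepsilon=c_\varepsilon\sum_{g\in\Gamma}e^{-\varepsilon|g|}\,gu\otimes\overline{gu},$$
where $c_\varepsilon$ normalizes the trace integral over $D$ to $1$. The sum converges uniformly, because $u$ is bounded and $\Gamma$ has polynomial growth. For $\gamma\in\Gamma$ we have, as positive semidefinite kernels,
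$$e^{-\varepsilon|\gamma|}B_\varepsilon\le\gamma B_\varepsilon\le e^{\varepsilon|\gamma|}B_\varepsilon.$$
So the trace integral of $B_\varepsilon$ over $\gamma D$ is at most $e^{\varepsilon|\gamma|}$. A subsequence therefore converges as $\varepsilon\to0$, and the same inequalities show that the limit lies in $\mathcal B$.

Let $B$ be an extreme point of $\mathcal B$. The group $\Gamma$ acts unitarily on $\mathcal H_B$. A nontrivial invariant orthogonal decomposition would write $B$ as a sum of two nonproportional invariant kernels of the same kind, contradicting extremality. So $\mathcal H_B$ is irreducible. ∎

**Lemma 5.** *Let $S'\subset S$ be closed and $\Gamma$-invariant. Suppose that the action of $z\in\Gamma$ on $S'$ commutes with that of $\Gamma$. Let $\sigma$ be the set of eigenvalues of $z$ on $V_0\cap S'$. If $\sigma$ is finite, then*
$$\prod_{\zeta\in\sigma}(z-\zeta)^{\lceil s\rceil+1}=0\quad\text{on }V_s\cap S'.$$

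*Proof.* The weights $w_\varepsilon(g)=(1+\varepsilon|g|)^s$ are submultiplicative. They define equivalent Banach norms
$$\|u\|_\varepsilon=\sup_g\frac{\|gu\|_D}{w_\varepsilon(g)}$$
on $V_s\cap S'$. We have $\|z^n\|=O(|n|^s)$ as $n\to\pm\infty$. So the spectrum of $z$ lies on the unit circle, and it therefore consists of approximate eigenvalues.

Let $\zeta$ be in the spectrum. For each $\varepsilon>0$ choose $u_\varepsilon$ with
$$\|u_\varepsilon\|_\varepsilon=1,\qquad\|(z-\zeta)u_\varepsilon\|_\varepsilon\le\varepsilon.$$
Choose $g_\varepsilon$ with $\|g_\varepsilon u_\varepsilon\|_D\ge w_\varepsilon(g_\varepsilon)/2$, and put $v_\varepsilon=g_\varepsilon u_\varepsilon/w_\varepsilon(g_\varepsilon)$. Since $z$ commutes with $g_\varepsilon$ on $S'$, for every $g\in\Gamma$ we get
$$\|v_\varepsilon\|_D\ge\tfrac12,\qquad\|gv_\varepsilon\|_D\le w_\varepsilon(g),\qquad\|g(z-\zeta)v_\varepsilon\|_D\le\varepsilon w_\varepsilon(g).$$
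As $\varepsilon\to0$, a subsequence converges to a nonzero bounded $v\in S'$ with $zv=\zeta v$. Hence the spectrum is contained in $\sigma$.

The Gelfand–Hille theorem [H] says that a Banach space operator $T$ with spectrum $\{1\}$ and $\|T^n\|=O(|n|^j)$ as $n\to\pm\infty$, where $j\geq 0$ is an integer, satisfies $(T-1)^{j+1}=0$. Apply it to $\zeta^{-1}z$ on each Riesz spectral subspace. ∎

We now prove Theorem 1. Clearly (b) implies (a). A nonzero continuous intertwiner from an irreducible unitary representation is injective and takes values in $V_0$. So (a) implies (c). Assume (c).

**Step 1: choice of $\Gamma$ and $F$.** Let $\rho$ be the direct sum of the members of the Fermi set. Take a torsion-free nilpotent subgroup $G'$ of finite index in $G$. The closure of $\rho(G')$ is a compact nilpotent Lie group, so its identity component is a torus. Let $\Gamma$ be the normal core in $G$ of the preimage of this torus in $G'$. Then $\rho|_\Gamma$ is a sum of characters. Let $F$ be the set of these characters. We claim:

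> (∗) Every irreducible unitary representation $\tau$ of $\Gamma$ with a nonzero continuous intertwiner into $S$ belongs to $F$.

Indeed, the intertwiner extends to a $G$-intertwiner on $\operatorname{Ind}_\Gamma^G\tau$. The restriction of this representation to $\Gamma$ is a finite sum of irreducibles. Its commutant is therefore finite-dimensional, so it is also a finite sum of irreducible representations of $G$. Each summand is either mapped to zero or belongs to the Fermi set. Thus $\tau$ embeds in a finite sum of characters from $F$, which proves (∗).

If $F$ is empty, Lemma 4 gives $V_0=0$, and Lemma 5 with $z=1$ gives $V_s=0$. Assume from now on that $F\neq\emptyset$.

**Step 2: finite-dimensionality.** Choose a series $1=\Gamma_0<\dots<\Gamma_h=\Gamma$ of normal subgroups with $\Gamma_i=\langle\Gamma_{i-1},z_i\rangle$ and $[\Gamma,z_i]\subset\Gamma_{i-1}$. For $\chi\in F$ put
$$S_{i,\chi}=\{u\in S:\ gu=\chi(g)u\text{ for all }g\in\Gamma_i\}.$$
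These subspaces are closed and $\Gamma$-invariant.

Call a $\Gamma$-module *$F$-finite* if it is finite-dimensional and all its composition factors belong to $F$. We show by descending induction on $i$ that $V_s\cap S_{i,\chi}$ is $F$-finite for every $\chi\in F$. For $i=h$ this follows from ellipticity on the compact manifold $\Gamma\backslash X$.

Assume the assertion for $i$. On $S_{i-1,\chi}$, each commutator $[g,z_i]$ acts by $\chi([g,z_i])=1$. So $z_i$ commutes with $\Gamma$ there.

Let $\zeta$ be an eigenvalue of $z_i$ on $V_0\cap S_{i-1,\chi}$. By Lemma 4 and (∗), the closed invariant space $S_{i-1,\chi}\cap\ker(z_i-\zeta)$ contains a $\Gamma$-eigenvector with some character $\chi'\in F$. Then $\chi'=\chi$ on $\Gamma_{i-1}$ and $\chi'(z_i)=\zeta$. Hence
$$S_{i-1,\chi}\cap\ker(z_i-\zeta)=S_{i,\chi'},$$
and only finitely many $\zeta$ occur.

By Lemma 5, the space $V_s\cap S_{i-1,\chi}$ is annihilated by a finite product of the $\Gamma$-endomorphisms $z_i-\zeta$. Each has $F$-finite kernel by the induction hypothesis. Since $F$-finiteness passes to submodules and extensions, the induction step follows.

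Taking $i=0$ shows that $V_s$ is $F$-finite. This proves (b).

**Step 3: Floquet structure.** Every extension of one character of $\Gamma$ by a different one splits. To see this, take a triangular basis that diagonalizes an element $g$ on which the two characters differ. If some $\gamma$ were not diagonal, all iterated commutators $[g,[g,\dots,[g,\gamma]]]$ would act nontrivially, contradicting nilpotence. It follows that $V_s=\bigoplus_{\chi\in F}W^\chi$, where $W^\chi$ has only $\chi$ as a composition factor.

Fix $\chi$, multiply the action by $\chi^{-1}$, and let $I\subset\mathbb C\Gamma$ be the augmentation ideal. For $0\ne u\in W^\chi$, let $j$ be maximal with $I^ju\ne0$. As in [MPTY], the congruence $g^n-1\equiv n(g-1)\pmod{I^2}$ gives
$$(g_1^n-1)\cdots(g_j^n-1)u=n^j(g_1-1)\cdots(g_j-1)u.$$
At each point of $X$ the left side is $O(n^s)$. So $j\le s$, and $W^\chi\subset V^\chi_{\lfloor s\rfloor}$.

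Conversely, for a word $g=a_1\cdots a_n$ in the generators,
$$gu-u=\sum_i a_1\cdots a_{i-1}(a_i-1)u.$$
Induction on $N$ now gives $V_N^\chi\subset V_N$. Hence $W^\chi=V^\chi_{\lfloor s\rfloor}$. ∎

## 3. The dispersion matrix

### Algebraic preliminaries

Choose a basis $Y_1,\dots,Y_h$ of the Lie algebra $\mathfrak g$ of $\mathbf G$ adapted to the lower central series, with weights $1=w_1\le\dots\le w_h$. Exactly $d_j$ of the weights equal $j$. Regard the $Y_i$ as left-invariant vector fields.

Give the exponential coordinate $x_i$ the weight $w_i$. Let $\mathcal P_N$ be the space of polynomials of weighted degree at most $N$, and put $\mathcal P=\bigcup\mathcal P_N$. Then $\dim\mathcal P_N=p_N$. We use the same coordinates on $\mathbf G_\infty$.

The ring $R$ consists of the formal series $\sum c_\alpha Y^\alpha$ in ordered monomials, and $\nu$ is the least weight that occurs. We use three standard facts.

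**(N1)** The graded ring $\bar R=\bigoplus R_j/R_{j+1}$ is the complex enveloping algebra of the Lie algebra of $\mathbf G_\infty$. It is a noetherian domain by Poincaré–Birkhoff–Witt. Hence $\nu(ab)=\nu(a)+\nu(b)$, and the complete ring $R$ is a noetherian domain. It has a two-sided Ore skew field of fractions $\mathbb D$, to which $\nu$ extends.

**(N2)** Left and right translations preserve $\mathcal P_N$. An element $a\in R$ of order $l$ maps $\mathcal P_N$ to $\mathcal P_{N-l}$, and acts on leading terms by its initial form in $\bar R$. These facts follow from the Baker–Campbell–Hausdorff formula. The pairing $\langle a,f\rangle=(af)(1)$ identifies $\mathcal P_N$ with $(R/R_{N+1})^*$. It identifies the homogeneous polynomials of degree $N$ with the dual of $\bar R_N=R_N/R_{N+1}$.

**(N3)** Restriction identifies $\mathcal P_N$ with the functions on $\Gamma$ annihilated by all differences of order $N+1$ [Le, MPTY].

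### Floquet sections

Fix $\chi\in F$. Multiply the actions of $\Gamma$ on $E$ and $E'$ by $\chi^{-1}$, and let $\mathcal E$ and $\mathcal E'$ be the resulting spaces of smooth invariant sections.

Choose a smooth map $\Phi:X\to\mathbf G$ with $\Phi(gx)=g\Phi(x)$ for $g\in\Gamma$. It exists because the bundle $\Gamma\backslash(X\times\mathbf G)\to\Gamma\backslash X$ has contractible fibres.

**Lemma 6.** *The map $f\otimes\varphi\mapsto(f\circ\Phi)\varphi$ is an isomorphism from $\mathcal P_N\otimes\mathcal E$ onto the space of smooth sections $u$ with $I^{N+1}u=0$.*

*Proof.* If $u=(f\circ\Phi)\varphi$, then $(g^{-1}u)(x)=f(g\Phi(x))\varphi(x)$. By (N2) and (N3), the map is injective and has values in the stated space.

Conversely, let $I^{N+1}u=0$. For each $x$ there is a unique $\Psi(\cdot,x)\in\mathcal P_N\otimes E_x$ with
$$\Psi(g\Phi(x),x)=(g^{-1}u)(x)\qquad(g\in\Gamma).$$
It is smooth in $x$, since finitely many $g$ determine it by interpolation. The defining identity gives $\Psi(y,\gamma x)=\gamma\Psi(y,x)$ for $y\in\Gamma\Phi(x)$, and hence for all $y\in\mathbf G$. So $\Psi\in\mathcal P_N\otimes\mathcal E$, and $u(x)=\Psi(\Phi(x),x)$. ∎

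We have $d(f\circ\Phi)=\sum((Y_if)\circ\Phi)\,\theta_i$ with $\Gamma$-invariant one-forms $\theta_i$. Repeated use of the Leibniz rule gives a finite sum
$$P\big((f\circ\Phi)\varphi\big)=\sum_\alpha\big((Y^\alpha f)\circ\Phi\big)P_\alpha\varphi\qquad(f\in C^\infty(\mathbf G)).\tag{2}$$
The $P_\alpha:\mathcal E\to\mathcal E'$ are differential operators of order at most $m$, and $P_0=P|_{\mathcal E}$. Thus $P$ acts on $\mathcal P\otimes\mathcal E$ as $P_0+W$, where
$$W=\sum_{\alpha\ne0}Y^\alpha\otimes P_\alpha$$
strictly lowers the polynomial degree.

### Lyapunov–Schmidt reduction

Put $K=\ker P_0=V_0^\chi\cong\mathbb C^r$ and $C=\ker P_0^*\subset\mathcal E'$. Let $Q$ be $P_0^*$ followed by the Green operator of the elliptic operator $P_0^*P_0$ on $\Gamma\backslash X$. Then $Q$ preserves smoothness, is bounded from $L^2$ to $H^m$, and satisfies
$$QP_0=1-\Pi_K,\qquad P_0Q=1-\Pi_C,\tag{3}$$
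where $\Pi_K$ and $\Pi_C$ are the orthogonal projections. Define
$$\lambda=\lambda_\chi=\sum_{j\ge0}(-1)^j\,\Pi_CW(QW)^j\big|_K.\tag{4}$$

This is a formal series in the $Y^\alpha$ with coefficients in $\operatorname{Hom}(K,C)$ and no constant term. Each coefficient is obtained by solving finitely many equations on the compact manifold $\Gamma\backslash X$.

The *rows* of $\lambda$ are the elements $(\lambda\,\cdot\,,\psi)_{L^2}\in R^r$ for $\psi\in C$. If $P$ has index zero, the index theorem gives $\operatorname{ind}P_0=[G:\Gamma]\operatorname{ind}P_M=0$. Then $\dim C=r$, and a basis of $C$ makes $\lambda$ an $r\times r$ matrix.

**Lemma 7.** *The map $v\mapsto(1+QW)^{-1}v$ is an isomorphism from*
$$Z_N=\{v\in\mathcal P_N^r:\lambda v=0\}$$
*onto $V_N^\chi$. It preserves the component of degree $N$.*

*Proof.* The operator $1+QW$ is invertible on $\mathcal P_N\otimes\mathcal E$ and preserves leading terms, because $W$ lowers degree.

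If $(P_0+W)u=0$, applying $Q$ gives $(1+QW)u=\Pi_Ku\in\mathcal P_N\otimes K$. On the other hand, whenever $(1+QW)u=v\in\mathcal P_N\otimes K$, applying $P_0$ and using (3) gives
$$(P_0+W)u=\Pi_CWu=\lambda v.$$
Lemma 6 completes the proof. ∎

The next lemma shows that the Liouville property itself supplies enough nondegeneracy for our purposes.

**Lemma 8.** *Some $r$ rows of $\lambda$ form a matrix that is invertible over $\mathbb D$.*

*Proof.* Put $n=d_1$. For $k\in\mathbb R^n$, the function $e_k=\exp(i\sum_{j\le n}k_jx_j)$ is a character of $\mathbf G$. Let $W(k)$ be obtained from $W$ by substituting $Y_j\mapsto ik_j$ for $j\le n$ and $Y_j\mapsto0$ for $j>n$.

By (2), a nonzero solution of $(P_0+W(k))\varphi=0$ gives a Bloch solution $(e_k\circ\Phi)\varphi$. Its character for the original action is $\chi e_k^{-1}$, which belongs to $F$ by (∗). Since $F$ is finite and $k\mapsto e_k|_\Gamma$ is locally injective, $P_0+W(k)$ is injective for small real $k\ne0$.

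For small $k$, the operator $1+QW(k)$ is invertible on $H^m$. The function
$$\lambda(k)=\Pi_CW(k)(1+QW(k))^{-1}|_K$$
is analytic, and its Taylor series is the image of (4) under the same substitution. The computation in Lemma 7 shows that $\lambda(k)$ is injective for small real $k\ne0$. So we can choose $r$ rows of $\lambda$ forming a matrix $a$ whose image over $\mathbb C[[k]]$ has nonzero determinant.

We claim that $b\mapsto ba$ is injective on rows $b\in R^r$, and argue by induction on $h-n$. The case $h=n$ is clear. If $h>n$, then $Y_h$ is central, and $R/Y_hR$ is the corresponding ring for $\mathfrak g/\mathbb RY_h$. Suppose $ba=0$ with $b\ne0$. Write $b=Y_h^jb'$ with $b'\not\equiv0\pmod{Y_h}$. Then $b'a=0$, and reduction modulo $Y_h$ contradicts the induction hypothesis.

Clearing left denominators shows that $b\mapsto ba$ is injective on $\mathbb D^r$. So $a$ is invertible over $\mathbb D$. ∎

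## 4. Proof of Theorem 2

**Part (i).** We use duality between polynomials and truncated power series, as [KP] do in the abelian case. Write $J=J_\chi$.

Since $\langle ab,f\rangle=\langle a,bf\rangle$, the equation $\lambda v=0$ is equivalent to $\langle J,v\rangle=0$. Hence
$$Z_N=\big(R^r/(J+R^r_{N+1})\big)^*.\tag{5}$$
Together with Lemma 7, this gives the dimension formula.

Let $\bar J\subset\bar R^r$ be the graded left module spanned by the initial forms of *all* elements of $J$. By (N1) it has finitely many homogeneous generators. Let $\Lambda_\chi$ be the system with these generators as rows.

Restrict the functionals in (5) to the subspace
$$(J+R_N^r)/(J+R^r_{N+1})\cong(\bar R^r/\bar J)_N.$$
This restriction is onto the dual of the subspace, has kernel $Z_{N-1}$, and sends $v$ to its component of degree $N$. So $Z_N/Z_{N-1}$ is identified with the homogeneous $\bar v$ of degree $N$ that annihilate $\bar J_N$.

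For a generator $\Lambda_i$ of degree $l$, the condition $\langle\bar R_{N-l}\Lambda_i,\bar v\rangle=0$ is equivalent to $\Lambda_i\bar v=0$. This proves the assertion about $\Lambda_\chi$.

Finally, the Poincaré–Birkhoff–Witt filtration turns $\bar R^r/\bar J$ into a finitely generated graded module over a commutative polynomial ring with generators of degrees $w_i$. This does not change the Hilbert series. The Hilbert–Serre theorem gives the stated rational function.

**Part (iv).** If the initial forms of the rows are independent, the terms of lowest order cannot cancel in a left linear combination of the rows. So $\bar J$ is free on generators of degrees $l_1,\dots,l_r$, and the formula follows from (i). If $r=1$, then $\lambda\neq0$ by Lemma 8, so the independence condition holds.

For the remaining parts we need one more lemma. The Dieudonné determinant [D] is a homomorphism
$$\operatorname{Det}:GL_r(\mathbb D)\to\mathbb D^\times/[\mathbb D^\times,\mathbb D^\times].$$
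On a triangular matrix it is the product of the diagonal entries. The valuation $\nu$ is well defined on its target.

Put $\beta=1/((h-1)!\prod w_i)$. Since $w_1=1$, the function $\prod(1-t^{w_i})^{-1}$ has a pole of order $h$ only at $t=1$. Partial fractions give
$$p_N-p_{N-1}=\beta N^{h-1}+O(N^{h-2}).\tag{6}$$

**Lemma 9.** *Let $a\in M_r(R)$ be invertible over $\mathbb D$, and let $\kappa_N(a)=\dim\ker(a|\mathcal P_N^r)$. Then*
$$\kappa_N(a)=\nu(\operatorname{Det}a)\,\beta N^{h-1}+O(N^{h-2}).\tag{7}$$

*Proof.* First let $r=1$ and $l=\nu(a)$. The transpose of $a:\mathcal P_N\to\mathcal P_{N-l}$ is the map $b\mapsto ba$ from $R/R_{N-l+1}$ to $R/R_{N+1}$. It is injective by (N1). So $a\mathcal P_N=\mathcal P_{N-l}$ and $\kappa_N(a)=p_N-p_{N-l}$. Now (7) follows from (6).

For general $r$, a common right denominator for the entries of $a^{-1}$ gives $ab=c\cdot\mathrm{Id}$, with $b\in M_r(R)$ and $0\ne c\in R$. Put $l=\nu(c)$. By the scalar case,
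$$\mathcal P^r_{N-l}\subset a\mathcal P_N^r\subset\mathcal P_N^r.$$
Consequently, for any square matrix $a'$ over $R$ of the appropriate size,
$$\kappa_N(a)+\kappa_{N-l}(a')\le\kappa_N(a'')\le\kappa_N(a)+\kappa_N(a')\tag{8}$$
holds both for $a''=a'a$ and for $a''=\begin{pmatrix}a&*\\0&a'\end{pmatrix}$.

The second case of (8) proves (7) for upper triangular matrices, by induction on the size. Reversing the order of the coordinates gives it for lower triangular matrices. It is trivial for permutation matrices. The first case of (8) shows that if (7) holds for $a'$ and $a'a$, then it holds for $a$.

By the left Ore condition, $a$ can be made upper triangular by row permutations and operations
$$\mathrm{row}_j\mapsto b\cdot\mathrm{row}_j-b'\cdot\mathrm{row}_i\qquad(b,b'\in R,\ b\ne0).$$
Each step is left multiplication by a permutation matrix or a triangular matrix. Undoing the steps one at a time proves (7) for $a$. ∎

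**Parts (ii) and (iii).** The space $Z_N$ lies in the kernel of the matrix given by Lemma 8. So Lemma 9 gives (ii).

If $P$ has index zero, Lemma 8 shows that the square matrix $\lambda_\chi$ is itself invertible over $\mathbb D$. Lemma 9 then gives the asymptotic formula. Since $\lambda_\chi$ has no constant term, $\kappa_N(\lambda_\chi)\ge r(p_N-p_{N-1})$. Hence $\nu(\operatorname{Det}\lambda_\chi)\ge r_\chi$, and summing over $\chi$ gives $e\ge\dim V_0$. ∎

## 5. Proof of Theorem 3

Take $P=\bar\partial$ on functions. We first determine the Fermi set.

Let $T:\mathcal H\to S$ be a nonzero continuous intertwiner from an irreducible unitary representation. The function $x\mapsto\sup_{\|\xi\|=1}|T\xi(x)|$ is $G$-invariant, and it is continuous by (1). So it attains a positive maximum at some point $x_1$. Choose a unit vector $\xi$ realizing the supremum at $x_1$.

Then $|T\xi|$ has a global maximum, so $T\xi$ is a nonzero constant. Since $T$ is injective, $\xi$ is invariant and the representation is trivial. Theorems 1 and 2 therefore apply, with $F=\{1\}$ and $r=1$.

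For functions, the map of Lemma 6 is multiplicative. By Lemma 7 and Theorem 2(i), taking leading terms identifies the graded algebra $\bigoplus V_N/V_{N-1}$ with
$$\mathcal A=\ker\Lambda_1\subset\mathcal P.$$
Thus $\mathcal A$ is a graded subalgebra with $\mathcal A_0=\mathbb C$, and it is invariant under left translations by $\mathbf G_\infty$. By Zariski density, it is invariant under the complexification $\mathbf H$ of $\mathbf G_\infty$. This is a unipotent algebraic group with $\mathbb C[\mathbf H]=\mathcal P$.

Let $\mathcal A^{(j)}$ be the subalgebra generated by the finite-dimensional invariant space $\mathcal A\cap\mathcal P_j$. It is the coordinate ring of the closure of the $\mathbf H$-orbit of the functional "evaluation at $1$" in $(\mathcal A\cap\mathcal P_j)^*$.

By the Kostant–Rosenlicht theorem [R], orbits of unipotent groups in affine varieties are closed. Hence $\mathcal A^{(j)}=\mathbb C[\mathbf H/\mathbf H_j]$, where $\mathbf H_j$ is the stabilizer. The closed subgroups $\mathbf H_j$ decrease, so they stabilize. Therefore $\mathcal A$ is finitely generated and is the coordinate ring of a smooth irreducible variety.

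Smoothness at the maximal ideal $\mathcal A_+$ of elements of positive degree gives $\dim_{\mathbb C}\mathcal A_+/\mathcal A_+^2=q$, where $q$ is the Krull dimension of $\mathcal A$. So $\mathcal A$ is generated by $q$ homogeneous elements, which must be algebraically independent.

Let their degrees be $a_i$, and lift them to functions $f_i\in V_{a_i}$. By induction on $N$, the monomials in the $f_i$ of weighted degree at most $N$ form a basis of $V_N$. Theorem 1 gives $V_s=V_{\lfloor s\rfloor}$. Finally $\dim V_N\asymp N^q$, so $q\le h-1$ by Theorem 2(ii). ∎

## 6. Sharpness and examples

**The class of groups.** The maximum principle argument of Section 5 shows that the Fermi set of the Laplacian consists of the trivial representation, for every $G$. If $G$ is virtually solvable or linear, but not virtually nilpotent, then $\dim V_1=\infty$ for the Laplacian. This is proved in [BP], building on Meyerovitch and Yadin [MY].

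Within these two classes, therefore, Theorem 1 holds exactly for the virtually nilpotent groups. We do not prove this converse for arbitrary groups, where it is closely related to the conjecture of [MY].

**Band functions do not determine the dimensions.** On vector fields on $\mathbb R^2$, with $G=\mathbb Z^2$ and $\Delta=\partial_1^2+\partial_2^2$, consider
$$P'=\Delta^2-\nabla\operatorname{div},\qquad P''=\operatorname{diag}(\Delta^2,\ \Delta^2-\Delta).$$
Both operators are self-adjoint and elliptic. Both symbols have eigenvalues $|\xi|^4$ and $|\xi|^4+|\xi|^2$, so the band functions coincide.

By the Fourier transform, all solutions of polynomial growth are polynomials. On the 12-dimensional space of vector fields of degree at most two, $P'$ imposes two conditions and $P''$ imposes one. So $\dim V_2$ equals $10$ and $11$, respectively.

An exact formula in the degenerate case must therefore use more than the eigenvalues of the dispersion matrix. Theorem 2(iii) gives $\dim V_N=6N+O(1)$ for both operators.

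**The abelian dispersion relation does not suffice.** Let $X$ be the Heisenberg group, $G$ a lattice in it, and $[Y_1,Y_2]=Y_3$. Put $\Delta=\sum Y_i^2$ and $P=\Delta^2+Y_3$.

An intertwiner $\mathcal H\to S$ defines an equivariant $\mathcal H^*$-valued solution $U$. Integration over $M$ gives
$$0=\operatorname{Re}(PU,U)=\|\Delta U\|^2,$$
so $U$ is constant. Thus $F=\{1\}$ and $r=1$.

With $\Phi=\mathrm{id}$, formula (4) gives $\lambda=\Delta^2+Y_3$, because $Q$ annihilates constants. This element has order $2$, although its abelian image $\lambda(k)=|k|^4$ has order $4$. The homogenized operator is $Y_3$, and
$$\dim V_N=p_N-p_{N-2}=\tfrac12(N+1)(N+2).$$

**Graphs, and the need for finite-dimensional representations.** The proof of Theorem 1 applies to periodic finite-range operators on coverings of finite graphs, with sums in place of integrals.

On the discrete Heisenberg group $\langle a,b,c\rangle$, where $c=[a,b]$ is central, consider
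$$u(xa)=u(x),\qquad u(xc)=e^{i\theta}u(x),\qquad\theta/2\pi\notin\mathbb Q.$$
Solutions correspond to arbitrary sequences $f(j)=u(b^j)$, so $V_0\cong\ell^\infty(\mathbb Z)$. The element $a$ acts diagonally with distinct eigenvalues, and $b$ acts by a shift. Every invariant positive semidefinite kernel on $\mathbb Z$ is therefore a multiple of $\delta_{jj'}$.

The Fermi set thus consists of the single representation $\ell^2(\mathbb Z)$, although $V_0$ is infinite-dimensional. Finiteness of the Fermi set alone, which is the abelian criterion, is not sufficient here.
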